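\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BN}{\mathbb N}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\un}{\diamondsuit}
\newcommand{\ssupp}{\mathit{ss}}
\newcommand{\muhom}{\mu\mathit{hom}}
\newcommand{\inthom}{\mathcal Hom}
\newcommand{\proper}{\mathit{prop}}
\newcommand{\risom}{\xrightarrow{\ \sim\ }}
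\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Microlocal skyscrapers on pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nadler's mirror symmetry theorem for wrapped microlocal sheaves on pairs of pants of any dimension. We write down the microlocal skyscrapers as periodic complexes and read off their morphisms. No descent theorem for ind-coherent sheaves is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of Nadler's theorem~\cite{N} identifying wrapped microlocal sheaves on the $n$-dimensional pair of pants with matrix factorizations of $z_1\cdots z_{n+2}$. That theorem built on results of Seidel~\cite{Se} and Sheridan~\cite{She} for compact branes, and of Abouzaid--Auroux--Efimov--Katzarkov--Orlov~\cite{AAEKO} in dimension one.

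Wrapped microlocal sheaves are generated by microlocal skyscrapers, the objects which corepresent microstalks. In general one obtains these from the adjoint functor theorem. Our observation is that on the pair of pants they have a one-line formula, and that the formula is a matrix factorization.

\subsection{Wrapped microlocal sheaves}

Let $k$ be any field. Let $Z$ be a real analytic manifold, $\Lambda\subset T^*Z$ a closed conic Lagrangian subvariety, and $\Omega\subset T^*Z$ a conic open subset. Three $k$-linear dg categories are attached to these data in~\cite{N}:
\[
\mu\Sh_\Lambda(\Omega)\ \subset\ \mu\Sh^\un_\Lambda(\Omega)\ \supset\ \mu\Sh^w_\Lambda(\Omega).
\]
The middle one, recalled in Section~\ref{s:micro}, consists of the \emph{large} microlocal sheaves on $\Omega$ with support in $\Lambda$. The \emph{traditional} ones, on the left, are those with perfect microstalks. The \emph{wrapped} ones, on the right, are the compact objects.

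\subsection{Mirror symmetry for pairs of pants}

Give the torus $T^{n+1}=\BR^{n+1}/\BZ^{n+1}$ coordinates $\theta_a$, with dual coordinates $\xi_a$, and set
\begin{equation}\label{eq:lambda}
\Lambda_{n+1}=\{\xi_a\geq 0 \text{ for all } a,\ \text{and } \theta_a=0 \text{ whenever }\xi_a>0\},
\qquad
\Omega_{n+1}=\{\textstyle\sum_a\xi_a>0\}.
\end{equation}
The pair of pants $\{1+z_1+\cdots+z_{n+1}=0\}\subset(\BC^\times)^{n+1}$ has a tailored form $Q_n$, with a skeleton $L_n$ whose cone is $\Lambda_{n+1}\cap\Omega_{n+1}$. This geometry leads to the definition \cite[Ansatz 1.11]{N}
\[
\mu\Sh^w_{L_n}(Q_n):=\mu\Sh^w_{\Lambda_{n+1}}(\Omega_{n+1}).
\]
We adopt the same definition, so the geometry of $Q_n$ will not appear again.

Let $X_n\subset\BA^{n+1}$ be the zero locus of $W=z_1\cdots z_{n+1}$. We prove the following two statements, which are the main calculation of \cite[\S5.4]{N} and \cite[Theorem 1.13]{N}.

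\begin{thm}[Theorem~\ref{thm:main} below]\label{thm:intro1}
The large, wrapped and traditional microlocal sheaves on $\Omega_{n+1}$ with support in $\Lambda_{n+1}$ form dg categories equivalent to $\Ind\Coh(X_n)$, $\Coh(X_n)$ and $\Perf_\proper(X_n)$ respectively.
\end{thm}

\begin{thm}[Corollary~\ref{cor:main} below]\label{thm:intro2}
As $\BZ/2$-dg categories,
\[
\mu\Sh^w_{L_n}(Q_n)_{\BZ/2}\simeq\MF(\BA^{n+2},z_1\cdots z_{n+2}).
\]
\end{thm}

The proof has two steps. Let $\cA$ be the diagram of rings $S\mapsto k[z_1,\ldots,z_{n+1}]/(z_a: a\in S)$, indexed by nonempty sets $S$. The first step identifies large microlocal sheaves with quasi-coherent $\cA$-modules. A single sheaf generates on every chart $\{\xi_a>0 : a\in S\}$, and its endomorphisms there form the ordinary ring $\cA(S)$. So there are no higher compatibilities to check. The value $K(S)$ of a module $K$ is a microstalk.

The second step is the formula for the skyscrapers.

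\begin{prop}[Proposition~\ref{prop:sky} below]
On quasi-coherent $\cA$-modules, the functor $K\mapsto K(\{a\})$ is corepresented by the complex
\[
\cA\xrightarrow{\ z_a\ }\cA\xrightarrow{W/z_a}\cA\xrightarrow{\ z_a\ }\cA\xrightarrow{W/z_a}\cdots
\]
in nonnegative degrees.
\end{prop}

Indeed, the zeroth cohomology of this complex is the projective module corepresenting the functor on all $\cA$-modules, and the higher cohomology has no maps to quasi-coherent ones. The complex is dual to the periodic resolution of a component of $X_n$. It is also a matrix factorization of rank one, written out at length. These two readings give the two theorems.

Let us compare this with the earlier proofs. The argument of~\cite{N} starts from mirror symmetry for $\BP^1$, and uses hyperbolic restriction functors to match the diagram of charts with a diagram of coordinate subspaces. It then applies the theorem of Gaitsgory--Rozenblyum~\cite{GR} that ind-coherent sheaves glue along closed embeddings. Gammage--Shende~\cite{GS} extend this strategy to very affine hypersurfaces, using the same gluing theorem and Kuwagaki's theorem~\cite{Ku}. Gammage--Nadler~\cite{GN} treat a more symmetric skeleton. Lekili--Polishchuk~\cite{LP} prove the counterpart for the wrapped Fukaya category, by way of Floer theory on symmetric products and a categorical resolution. To pass from there to microlocal sheaves one needs the comparison theorem of~\cite{GPS}.

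We use none of these results. In particular, the cohomology of the complex above takes the place of the gluing theorem. We quote only basic facts from~\cite{KS}, Morita theory, and classical homological algebra. The last includes the Eisenbud--Orlov theorem, which serves only to find generators for matrix factorizations.

\begin{remark}
Several ingredients come from earlier work. The charts and the categories attached to them are those of~\cite{N}. Lemma~\ref{lem:orthant} is the affine case of the coherent-constructible correspondence \cite{B,FLTZ}, and Lemma~\ref{lem:stab} is a standard consequence of~\cite{KS}, used in \cite{N,GS}. We include proofs of both. Modules over diagrams such as $\cA$ were studied by Lunts~\cite{L}. The periodic resolution is Eisenbud's~\cite{E}, the use of duals of projective resolutions as compact objects is J{\o}rgensen's~\cite{J}, and the variable of degree two in Section~\ref{s:mf} is as in Isik~\cite{I} and Shipman~\cite{Shi}. Milnor patching (see~\cite{BB}) suggested working with complexes of free modules. Explicit skyscrapers on plumbings appear in Kuwagaki--Saito~\cite{KuS}. To our knowledge, Proposition~\ref{prop:sky} and its use to prove the theorems are new.
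\end{remark}

\section{Landau--Ginzburg $B$-model}

This section describes both $B$-models by one collection of complexes of free modules.

\subsection{Preliminaries}

We write $\Hom$ for morphism complexes. Given objects $c_a$ of a stable dg category, $\langle c_a\rangle$ is the full subcategory they generate under shifts and cones.

The \emph{folding} $\cC_{\BZ/2}$ of a dg category $\cC$ is obtained by remembering only the parity of the degree in each morphism complex, and then adjoining cones. (The last step is implicit in~\cite{N}, where all $\BZ/2$-dg categories are stable.) Thus $\langle c_a\rangle_{\BZ/2}$ is the pretriangulated hull of the folded full subcategory on the $c_a$.

Fix $n\geq0$ and put $[n+1]=\{1,\ldots,n+1\}$. For $I\subset[n+1]$ let $z_I=\prod_{a\in I}z_a$, and set
\[
A=k[z_1,\ldots,z_{n+1}],\qquad W=z_{[n+1]},\qquad w_a=W/z_a,\qquad R=A/(W),\qquad X_n=\Spec R.
\]
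Here $\Coh(X_n)$ is the bounded derived dg category of finitely generated $R$-modules. It is idempotent complete, and since $R$ is Gorenstein it has the anti-involution $\BD=\mathrm R\!\Hom_R(-,R)$. The subcategory $\Perf_\proper(X_n)$ consists of perfect complexes with proper, that is finite, support.

\subsection{Coordinate hyperplanes}

Let $\Free(R)$ be the dg category of all complexes of free $R$-modules. We do not invert quasi-isomorphisms in it. For $a\in[n+1]$, consider its object
\[
p_a=\bigl(R\xrightarrow{\ z_a\ }R\xrightarrow{\ w_a\ }R\xrightarrow{\ z_a\ }R\xrightarrow{\ w_a\ }\cdots\bigr),
\]
with basis vector $e_j$ in degree $j\geq0$. In $R$, each of the ideals $(z_a)$ and $(w_a)$ is the annihilator of the other. So the only cohomology of $p_a$ is $w_aR\simeq R/(z_a)$, in degree zero.

\begin{lemma}\label{lem:eval}
For $Q\in\Free(R)$, evaluation at $e_0$ is a quasi-isomorphism $\Hom(p_a,Q)\to Q/z_aQ$.
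\end{lemma}

\begin{proof}
It is a surjective chain map. Let $f$ be a cycle in its kernel, so that $f(e_0)\in z_aQ$. Subtracting the boundary of a map that is nonzero only on $e_1$, we may assume $f(e_0)=0$. The cycle condition then gives $z_af(e_1)=0$, so $f(e_1)\in w_aQ$. Using a map that is nonzero only on $e_2$, we may also assume $f(e_1)=0$, and so on. The corrections involve different basis vectors, so together they define a primitive of $f$ in the kernel.
\end{proof}

\begin{prop}\label{prop:coh}
The modules $R/(z_a)$ generate $\Coh(X_n)$ under shifts and cones. There is an equivalence $\langle p_a\rangle\simeq\Coh(X_n)$ taking $p_a$ to $R/(z_a)$.
\end{prop}

\begin{proof}
A finitely generated module $M$ has the filtration
\begin{equation}\label{eq:filt}
M\supset z_1M\supset z_1z_2M\supset\cdots\supset WM=0.
\end{equation}
Its $a$th subquotient is a module over the polynomial ring $R/(z_a)$, and so has a finite free resolution over that ring. This proves the first claim.

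The termwise dual of $p_a$ is a free resolution of $R/(z_a)$. Hence termwise duality is an equivalence $\langle p_a\rangle\simeq\Coh(X_n)^{op}$. Composing with $\BD$ gives the desired equivalence, which sends $p_a$ to itself regarded in the derived category.
\end{proof}

The next lemma, a case of the duality studied in~\cite{BNP}, is needed only for traditional microlocal sheaves.

\begin{lemma}\label{lem:perf}
An object $K\in\Ind\Coh(X_n)$ lies in $\Perf_\proper(X_n)$ if and only if $\Hom(R/(z_a),K)$ has finite-dimensional total cohomology for every $a$.
\end{lemma}

\begin{proof}
If $K\in\Perf_\proper(X_n)$, then $\Hom(c,K)\simeq\BD c\otimes K$ is bounded, coherent and of finite support for every $c\in\Coh(X_n)$.

Conversely, the hypothesis and Proposition~\ref{prop:coh} show that $\Hom(c,K)$ is finite-dimensional for every $c\in\Coh(X_n)$. So the image $M\simeq\Hom(R,K)$ of $K$ in the derived category of $R$-modules is a coherent complex with finite support. Let $\Delta(c)$ be the cone of the natural map $\Hom(c,K)\to\mathrm R\!\Hom_R(c,M)$. It is bounded below, and it vanishes for perfect $c$. For $c=R/(z_a)$, the exact sequence $0\to c\to R\to R\to c\to0$ gives a map $c\to c[2]$ with perfect cone. Hence $\Delta(c)$ is $2$-periodic, and therefore zero. Thus $\Delta$ vanishes identically, and $K\simeq M$.

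It follows that $\mathrm R\!\Hom_R(\BD M,c)\simeq\Hom(\BD c,K)$ is bounded for every coherent $c$. Taking for $c$ the residue fields at the points of the support, we see that $\BD M$ has finite minimal free resolutions there. So $\BD M$ is perfect, and so is $M$.
\end{proof}

\subsection{Matrix factorizations}\label{s:mf}

Write $u=z_{n+2}$. The objects of the $\BZ/2$-dg category $\MF(\BA^{n+2},uW)$ are $\BZ/2$-graded free $A[u]$-modules of finite rank with an odd endomorphism $d$ of square $uW$. For $a\in[n+1]$, consider the object
\[
m_a=A[u]e_0\oplus A[u]e_1,\qquad de_0=z_ae_1,\qquad de_1=uw_ae_0.
\]

\begin{prop}\label{prop:mf}
There is an equivalence $\langle p_a\rangle_{\BZ/2}\simeq\MF(\BA^{n+2},uW)$ taking $p_a$ to $m_a$.
\end{prop}

\begin{proof}
Put $A$ and $e_0$ in degree $0$, $e_1$ in degree $1$, and $u$ in degree $2$. Then $d$ has degree $1$, and the complexes $\Hom_{A[u]}(m_a,m_b)$ form a $\BZ$-graded lift of the full subcategory of $\MF(\BA^{n+2},uW)$ on the $m_a$. As a complex of $R$-modules, $m_a/Wm_a$ is $p_a$, with $e_{2j}=u^je_0$ and $e_{2j+1}=u^je_1$. So reduction modulo $W$ is a dg functor, and we have maps
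\[
\Hom_{A[u]}(m_a,m_b)\longrightarrow\Hom(p_a,p_b)\longrightarrow p_b/z_ap_b=m_b/z_am_b.
\]
The composite is evaluation at $e_0$, which is surjective. As in Lemma~\ref{lem:eval}, a cycle $f$ in its kernel is homologous there to one with $f(e_0)=0$. Then $z_af(e_1)=0$, so $f=0$ because $m_b$ is free over $A$. Thus the composite is a quasi-isomorphism, and by Lemma~\ref{lem:eval} so is the first map.

It remains to see that the $m_a$ generate; here we argue as in \cite[\S2]{N}. By the Eisenbud--Orlov theorem (\cite{E}, \cite[Theorem 3.9]{O}), taking cokernels identifies the homotopy category of $\MF(\BA^{n+2},uW)$ with that of $\Coh(X_{n+1})/\Perf(X_{n+1})$. It sends $m_a$ to $A[u]/(z_a)$, up to a shift. By Proposition~\ref{prop:coh}, the quotient is generated by these objects and $A[u]/(u)$. The last one is redundant: the filtration \eqref{eq:filt} of the structure sheaf of $X_{n+1}$, which is zero in the quotient, has each of the $n+2$ generators as a subquotient exactly once.
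\end{proof}

\section{Microlocal $A$-model}

\subsection{Microlocal sheaves}\label{s:micro}

Let $\Sh^\un(Z)$ be the unbounded derived dg category of sheaves of $k$-vector spaces on a manifold $Z$. All functors on sheaves are derived. Write $\ssupp(F)\subset T^*Z$ for singular support, and $\Sh^\un_\Lambda(Z)$ for the full subcategory defined by $\ssupp(F)\subset\Lambda$. It is closed under direct sums.

We use the definition of~\cite{N} in the form given in~\cite{NS}. Namely, $\mu\Sh^\un$ is the sheaf of dg categories on the conic topology of $T^*Z$ associated with the presheaf
\[
\Omega\longmapsto\Sh^\un(Z)/\{F:\ssupp(F)\cap\Omega=\emptyset\}.
\]
An object has a support, given locally by the singular support of a representing sheaf, and is zero if its support is empty. The objects with support in $\Lambda$ form the subsheaf $\mu\Sh^\un_\Lambda$, whose sections over $\Omega$ depend only on $\Omega\cap\Lambda$.

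We need the following facts. Numbers refer to~\cite{KS}. As usual we apply them to unbounded complexes; see~\cite{RS} and the conventions of~\cite{NS}.

\begin{enumerate}
\item[(M1)] The sheaf of morphisms $\inthom$ in $\mu\Sh^\un$ between objects represented by $F$ and $F'$ is $\muhom(F,F')$, and $\Gamma(T^*Z,\muhom(F,F'))\simeq\Hom(F,F')$. The sheaf $\muhom(k_Z,F)$ is $F$ placed on the zero-section. For a smooth hypersurface $Y=\{t=0\}$, the stalk of $\muhom(k_Y,F)$ at $(y,dt)$ is $(\Gamma_{\{t\geq0\}}F)_y$. (6.1.2, 4.4.2, 4.4.3, 4.3.2.)

\item[(M2)] Let $i:Y\to Z$ be a closed submanifold and $r:T^*Z|_Y\to T^*Y$ the projection. Then $\ssupp(i_*G)=r^{-1}\ssupp(G)$, and $\muhom(i_*G,i_*G')$ is the extension by zero of $r^{-1}\muhom(G,G')$. (5.4.4, \S4.4.)

\item[(M3)] If $p\in T^*_YZ$ and $\ssupp(F)\subset T^*Z|_Y$ near $p$, then the germ of $F$ in $\mu\Sh^\un$ at $p$ is isomorphic to that of $i_*G$ for some sheaf $G$ on $Y$. (6.6.1.)

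\item[(M4)] Let $F$ be a sheaf on $\BR^m$ such that all $\xi_a\geq0$ on $\ssupp(F)$, and let $\gamma=(-\infty,0]^m$. Then $\Gamma(B+\gamma,F)\risom\Gamma(B,F)$ for every convex open $B$. (5.2.3, 3.5.3.)

\item[(M5)] Let $r:B\times\BR^m\to B$ be the projection. A sheaf which is locally a pullback under $r$ is a pullback under $r$. If $E\subset B\times\BR^m$ is open with nonempty convex fibers, then $\Gamma(B,H)\risom\Gamma(E,r^{-1}H)$. (2.7.8, 3.3.9.)
\end{enumerate}

If $\Lambda$ agrees near $p$ with the conormal bundle of a submanifold $Y$, then the \emph{microstalk} at $p$ is $\phi_p(K)=\inthom(k_Y,K)_p$. Up to a shift, it is the same as the vanishing cycles of a transverse test function \cite[\S7.5]{KS}.

\subsection{Sheaves on tori}

From now on, write $\Lambda=\Lambda_{n+1}$ and $\Omega=\Omega_{n+1}$ as in \eqref{eq:lambda}. Let $q:\BR^{n+1}\to T^{n+1}$ be the covering map and $C=(-\infty,0)^{n+1}$ the open orthant. Set
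\[
\cO=q_!k_C .
\]
This is the external product of $n+1$ copies of the sheaf $\cO_1=q_!k_{(-\infty,0)}$ on the circle, so $\ssupp(\cO)\subset\Lambda$ by \cite[5.4.1]{KS}. Translation by $-1$ in the $a$th coordinate maps $C$ into itself, and so induces an endomorphism $z_a$ of $\cO$. These endomorphisms commute.

\begin{lemma}\label{lem:orthant}
For $F\in\Sh^\un_\Lambda(T^{n+1})$, every stalk of $F$ is naturally isomorphic to $\Hom(\cO,F)$. In particular $\cO$ is a compact generator. The map $A\to\End(\cO)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The sheaf $F$ is constant on the open cell $\{\theta_a\neq0\text{ for all }a\}$. Let $y$ be the point of this cell under $\tilde y=(-\frac12,\ldots,-\frac12)$. An open box $B\subset\BR^{n+1}$ with a finite upper corner contains a box $B'$ with the same upper corner which lies over the open cell. Since $B+\gamma=B'+\gamma$, (M4) gives
\[
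\Gamma(B,q^{-1}F)\risom\Gamma(B',q^{-1}F)\simeq F_y .
\]
Shrinking $B$ to a point shows that each stalk is isomorphic to $F_y$. Taking $B=C$ shows that $\Hom(\cO,F)=\Gamma(C,q^{-1}F)\simeq F_y$. Finally, $\cO_y$ has a basis indexed by $q^{-1}(y)\cap C=\tilde y-\BN^{n+1}$, and the monomial $z^\nu$ maps to the basis vector $\tilde y-\nu$.
\end{proof}

\subsection{Microlocalization along subtori}

For nonempty $S\subset[n+1]$, set
\[
U_S=\{\xi_a>0\text{ for }a\in S\}\subset T^*T^{n+1},\qquad
Y_S=\{\theta_a=0\text{ for }a\in S\}\subset T^{n+1},
\]
and let $i_S$ be the inclusion of $Y_S$. The torus $Y_S$ has its own Lagrangian $\Lambda^S$ and sheaf $\cO^S$, defined as above using the coordinates outside $S$. Note that
\[
\Lambda\cap U_S=\Lambda^S\times\BR^S_{>0}\ \subset\ T^*Y_S\times\BR^S_{>0}=U_S|_{Y_S}.
\]

\begin{lemma}\label{lem:stab}
The functor $i_{S*}$ induces an equivalence $\Sh^\un_{\Lambda^S}(Y_S)\risom\mu\Sh^\un_\Lambda(U_S)$.
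\end{lemma}

\begin{proof}
For open $B\subset Y_S$, let $\cM(B)$ be the sections of $\mu\Sh^\un_\Lambda$ over the part of $U_S$ above $B\times(\BR/\BZ)^S$. Its objects and their sheaves of morphisms are supported on $E_B=T^*B\times\BR^S_{>0}$. Let $r:E_B\to T^*B$ be the projection. By (M1), (M2) and (M5), the functor $i_{S*}:\Sh^\un_{\Lambda^S}(B)\to\cM(B)$ is fully faithful. Both sides are sheaves of categories in $B$, so it suffices to show that every $K\in\cM(B)$ is in the image locally on $B$.

Let $p\in\Lambda\cap E_B$, and let $S'\supset S$ be the set of $a$ with $\xi_a(p)>0$. Then $p$ is conormal to $Y_{S'}$, and near $p$ the set $\Lambda$ lies over $Y_{S'}$. By (M3), near $p$ the object $K$ is a direct image from $Y_{S'}$, hence from $Y_S$. By (M2) and (M5), this has two consequences for every $K\in\cM(B)$:
\begin{enumerate}
\item[(a)] the support of $K$ is a union of fibers of $r$;
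\item[(b)] for any sheaf $G$ on $B$, the sheaf $\inthom(i_{S*}G,K)$ on $E_B$ is a pullback under $r$.
\end{enumerate}

Now fix $y\in B$ and $\xi^0\in\BR^S_{>0}$, and choose an isomorphism $i_{S*}G\simeq K$ on a conic neighborhood of $(y,0;\xi^0)$. After shrinking $B$ around $y$, this neighborhood contains a set
\[
E'=\{(y',\eta;\xi)\in E_B:\ \xi\in\sigma,\ |\eta|<\epsilon\textstyle\sum_{a\in S}\xi_a\},
\]
where $\sigma$ is an open convex cone around $\xi^0$ and $\epsilon>0$. The fibers of $r:E'\to T^*B$ are nonempty and convex. Hence $\ssupp(G)\subset\Lambda^S$ over $B$, by (M2). By (b) and (M5), the isomorphism on $E'$ extends to a morphism $i_{S*}G\to K$ in $\cM(B)$. The support of its cone misses $E'$, so it is empty by (a).
\end{proof}

\section{Pairs of pants}

\subsection{A diagram of rings}

For nonempty $S\subset[n+1]$, put $A_S=A/(z_a:a\in S)$. Call $p\in\Lambda$ a point \emph{of type $S$} if $\xi_a>0$ for $a\in S$ and $\theta_b\neq0$ for $b\notin S$. As $S$ varies these are the smooth points of $\Lambda\cap\Omega$. Near a point of type $S$, the set $\Lambda$ is the conormal bundle of $Y_S$.

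\begin{lemma}\label{lem:local}
The object $\cO|_{U_S}$ is a compact generator of $\mu\Sh^\un_\Lambda(U_S)$. Up to a shift, it corepresents the microstalk at any point of type $S$. Its endomorphisms are concentrated in degree zero, and form the quotient $A_S$ of $A=H^0\End(\cO)$. For $S\subset S'$, restriction from $U_S$ to $U_{S'}$ preserves colimits.
\end{lemma}

\begin{proof}
On the circle there is a triangle $k_{\{0\}}[-1]\to\cO_1\to q_!k_{(-\infty,0]}$, whose last term has singular support in $\{\xi\leq0\}$. Applying it in each direction $a\in S$ gives a morphism
\[
i_{S*}\cO^S[-|S|]\longrightarrow\cO
\]
which is an isomorphism on $U_S$ and commutes with $z_b$ for $b\notin S$. By Lemmas~\ref{lem:orthant} and~\ref{lem:stab}, $\cO|_{U_S}$ is therefore a compact generator, with endomorphisms $k[z_b:b\notin S]$. It corepresents the shifted microstalk because, by (M1) and (M2), the microstalk of $i_{S*}G$ at a point of type $S$ is a stalk of $G$.

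Next let $a\in S$. On the interval $|\theta|<\frac12$, the sheaf $\cO_1$ is the direct sum of $k_{(-1/2,0)}$ and a constant sheaf, and $z$ maps into the constant summand. So over $|\theta_a|<\frac12$, the map $z_a$ factors through a sheaf with singular support in $\{\xi_a=0\}$. Since $\Lambda\cap U_S$ lies over $\theta_a=0$, it follows that $z_a$ vanishes on $\cO|_{U_S}$.

For the last claim we may take $S'=S\sqcup\{a\}$. Let $p$ be a point of type $S'$ over $y\in Y_{S'}$. We have just seen that $\phi_p$ is conservative and preserves direct sums on $\mu\Sh^\un_\Lambda(U_{S'})$. So it suffices to show that $G\mapsto\phi_p(i_{S*}G)$ preserves direct sums on $\Sh^\un_{\Lambda^S}(Y_S)$. By (M2) and (M1), this functor is $(\Gamma_{\{\theta_a\geq0\}}G)_y$. That is the fiber of a natural map of stalks $G_y\to G_{y'}$, with $y'$ in the open cell of $Y_S$, and stalks preserve direct sums.
\end{proof}

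Let $\cP$ be the poset of nonempty subsets of $[n+1]$, and $\cA$ the diagram of rings $S\mapsto A_S$ on $\cP$. An \emph{$\cA$-module} $M$ consists of $A_S$-modules $M(S)$ and $A$-linear maps $M(S)\to M(S')$ for $S\subset S'$, compatible with composition. These form an abelian category, with unbounded derived dg category $D(\cA)$. We omit braces around singletons.

\begin{defn}
A complex $K\in D(\cA)$ is \emph{quasi-coherent} if, for all $S\in\cP$ and $b\notin S$, the total complex of
\begin{equation}\label{eq:qc}
K(S)\xrightarrow{\ z_b\ }K(S)\longrightarrow K(S\cup b)
\end{equation}
is acyclic. Write $\QCoh(\cA)\subset D(\cA)$ for the full subcategory of such complexes.
\end{defn}

The condition says that $A_{S\cup b}\otimes^L_{A_S}K(S)\to K(S\cup b)$ is a quasi-isomorphism. So $\QCoh(\cA)$ is the usual model, by cartesian sections, for the limit $\lim_{S\in\cP}\Mod(A_S)$ of derived categories along extension of scalars \cite[3.3.3.2]{HTT}.

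\begin{prop}\label{prop:diagram}
There is an equivalence $\mu\Sh^\un_\Lambda(\Omega)\simeq\QCoh(\cA)$ under which $K(S)$ is, up to a shift, the microstalk at any point of type $S$.
\end{prop}

\begin{proof}
The sets $U_a$ cover $\Lambda\cap\Omega$ and have intersections $U_S$, so
\[
\mu\Sh^\un_\Lambda(\Omega)\simeq\lim_{S\in\cP}\mu\Sh^\un_\Lambda(U_S).
\]
By Morita theory, a cocomplete dg category with a chosen compact generator is the category of modules over the endomorphisms of the generator. This is functorial: functors preserving colimits and the chosen generators correspond to extension of scalars \cite[4.8.5.11, 7.1.2.1]{HA}. By Lemma~\ref{lem:local}, our diagram of categories is thus determined by the diagram of dg algebras $S\mapsto\End(\cO|_{U_S})$. These are concentrated in degree zero, so the diagram is determined by its $H^0$, which is $\cA$.
\end{proof}

\subsection{Microlocal skyscrapers}

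For $S\in\cP$, let $V_S=\{S'\in\cP:S'\supset S\}$. For an upward closed set $V\subset\cP$ and an $\cA$-module $M$, let $M_V\subset M$ be the submodule which agrees with $M$ on $V$ and is zero elsewhere. The module $\cA_{V_S}$ is projective, and $\Hom(\cA_{V_S},K)=K(S)$.

Call an object $M\in D(\cA)$ \emph{null} if $\Hom(M,K)\simeq0$ for every $K\in\QCoh(\cA)$. Null objects are closed under shifts and colimits. In particular, if all terms but one of a finite exact sequence are null, then so is the remaining term.

\begin{lemma}\label{lem:null}
Let $I\subset[n+1]$, and let $V$ be a union of sets $V_S$ with $S\cap I=\emptyset$. Then $(\cA/z_I)_V$ is null.
\end{lemma}

\begin{proof}
If $I$ or $V$ is empty, the module is zero. The displayed sequences below are exact because $z_b$ is zero in $A_{S'}$ when $b\in S'$, and is a nonzerodivisor otherwise.

Suppose first that $I=\{b\}$ and $V=V_S$. There is a projective resolution
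\[
0\to\cA_{V_{S\cup b}}\to\cA_{V_S}\xrightarrow{\ z_b\ }\cA_{V_S}\to(\cA/z_b)_{V_S}\to0 .
\]
Mapping it to $K$ gives the complex \eqref{eq:qc}, so $(\cA/z_b)_{V_S}$ is null. The case of $I=\{b\}$ and general $V$ follows by induction on the number of sets in the union, using $V_S\cap V_{S'}=V_{S\cup S'}$ and the Mayer--Vietoris sequence $0\to M_{V\cap V'}\to M_V\oplus M_{V'}\to M_{V\cup V'}\to0$.

Now induct on $|I|$. For $I=J\sqcup\{b\}$, there is an exact sequence
\[
0\to(\cA/z_J)_{V\cap V_b}\to(\cA/z_J)_V\xrightarrow{\ z_b\ }(\cA/z_I)_V\to(\cA/z_b)_V\to0 .
\]
The set $V\cap V_b$ is a union of sets $V_{S\cup b}$ with $S\cup b$ disjoint from $J$. So the first two terms are null by induction, and the last is null by the previous paragraph.
\end{proof}

Each $A_S$ is a quotient of $R$, so there is a dg functor
\[
\Phi:\Free(R)\longrightarrow\QCoh(\cA),\qquad\Phi(Q)=Q\otimes_R\cA .
\]
Its values are quasi-coherent because for $K=\Phi(Q)$ the sequence \eqref{eq:qc} is short exact. Set $P_a=\Phi(p_a)$.

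\begin{prop}\label{prop:sky}
For $K\in\QCoh(\cA)$, evaluation at $e_0\in P_a(a)$ is a quasi-isomorphism
\[
\Hom(P_a,K)\risom K(a).
\]
\end{prop}

\begin{proof}
The differentials of $P_a$ are alternately $z_a$ and $w_a$. On $\cA$, the kernel of $z_a$ is $\cA_{V_a}$, and the kernel of $w_a$ is $\cA_{V'}$, where $V'=\bigcup_{b\neq a}V_b$. Hence
\[
H^0(P_a)=\cA_{V_a},\qquad H^{2j-1}(P_a)=(\cA/z_a)_{V'},\qquad H^{2j}(P_a)=(\cA/w_a)_{V_a}\qquad(j\geq1).
\]
The last two are null by Lemma~\ref{lem:null}, applied with $I=\{a\}$ and with $I=[n+1]\setminus\{a\}$. The quotient complex $P_a/\cA_{V_a}$ is the colimit of its truncations $\tau_{\leq j}$, each of which is a finite extension of shifts of these modules. So it is null, and $\Hom(P_a,K)\risom\Hom(\cA_{V_a},K)=K(a)$.
\end{proof}

\subsection{Mirror symmetry}

It remains to put the pieces together.

\begin{thm}\label{thm:main}
There is an equivalence $\mu\Sh^\un_\Lambda(\Omega)\simeq\Ind\Coh(X_n)$ taking $P_a$ to $R/(z_a)$. It restricts to equivalences
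\[
\mu\Sh^w_\Lambda(\Omega)\simeq\langle p_a\rangle\simeq\Coh(X_n),\qquad\mu\Sh_\Lambda(\Omega)\simeq\Perf_\proper(X_n).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:diagram}, we may work in $\QCoh(\cA)$. The functors $K\mapsto K(a)$ preserve direct sums, and by \eqref{eq:qc} they vanish simultaneously only for $K\simeq0$. So by Proposition~\ref{prop:sky} the $P_a$ are compact generators.

Consider the maps
\[
\Hom(p_a,p_b)\xrightarrow{\ \Phi\ }\Hom(P_a,P_b)\longrightarrow P_b(a)=p_b/z_ap_b .
\]
The second is a quasi-isomorphism by Proposition~\ref{prop:sky}, and the composite is one by Lemma~\ref{lem:eval}. Hence $\Phi$ is fully faithful on $\langle p_a\rangle$. By Proposition~\ref{prop:coh} this category is $\Coh(X_n)$, and in particular it is idempotent complete. Its image therefore consists of all compact objects \cite[Lemma 2.2]{Ne}. This proves the wrapped statement, and ind-completion gives the large one.

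An object $K$ is traditional when every $K(S)$ has finite-dimensional total cohomology. By \eqref{eq:qc}, it is enough to ask this of $K(a)\simeq\Hom(P_a,K)$ for each $a$. Now apply Lemma~\ref{lem:perf}.
\end{proof}

\begin{remark}
The last paragraph also shows that an object is traditional exactly when the functor it represents on $\mu\Sh^w_\Lambda(\Omega)$ has perfect values. This is the duality of \cite[Theorem 1.6]{N} for the pair of pants. Compare \cite[\S4]{GPS} for a formal argument of this kind in greater generality.
\end{remark}

Folding the equivalence $\mu\Sh^w_\Lambda(\Omega)\simeq\langle p_a\rangle$ and applying Proposition~\ref{prop:mf} gives Theorem~\ref{thm:intro2}.

\begin{corollary}\label{cor:main}
There is an equivalence
\[
\mu\Sh^w_{L_n}(Q_n)_{\BZ/2}\simeq\MF(\BA^{n+2},z_1\cdots z_{n+2})
\]
of $\BZ/2$-dg categories, taking the microlocal skyscraper $P_a$ to the matrix factorization $m_a$.
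\end{corollary}

\end{document}
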